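\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{square,comma}

\begin{document}
\begin{frontmatter}
\title{Retrapping current of a flexible fluxon in a wide Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capture of a fluxon by a microshort in a junction of width $w$ is analysed
rigorously, for all times, in the full two-dimensional sine-Gordon equation
with bias and damping $\alpha$. The impurity strength $\mu$ is small and
$\mu^{-1}\ll w\ll\mu^{-2}$, up to a logarithm, so that the fluxon bends
strongly. The rigid-rod law $\gamma_{thr}\propto w^{-1/2}$ for the retrapping
current fails in this range. It gives way to a plateau of order $\alpha\mu$,
followed by a $1/w$ decay. The leading asymptotics of $\gamma_{thr}$ is found
exactly for $5/2\le\alpha w\le5$ and for $\alpha w\ge20/3$, to within $3\%$
between these ranges, and to within a factor of three below them.
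\end{abstract}
\end{frontmatter}

\section{Introduction}

A fluxon in a long Josephson junction is a sine-Gordon kink, driven by the bias
current and slowed by dissipation. A microshort stops it unless the bias
exceeds the retrapping current $\gamma_{thr}$. In one dimension this current is
known from soliton perturbation theory \cite{ms,kmn}. Starodub and Zolotaryuk
\cite{sz} extended the calculation to a finite width $w$ by treating the fluxon
as a rigid rod, and obtained $\gamma_{thr}\propto\alpha\sqrt{\mu/w}$ at leading
order. Their simulations depart from this law as $w$ grows, and they left the
flexible fluxon as an open problem.

Their later papers deal with radiation \cite{sz14} and with one-dimensional
dipole impurities \cite{sz19}. Flexible kink lines were studied by Malomed
\cite{m91} in an infinite sample. Gatlik, Dobrowolski and Kevrekidis \cite{gdk}
derived a damped string equation from a kink ansatz and tested it numerically
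on localized barriers. Without damping or impurities, the motion of a thin kink
line was justified on finite time intervals by Jerrard \cite{j}. We know of no
formula for $\gamma_{thr}(w)$ beyond the rod approximation.

The relevant mechanism is known from dislocation theory. In Granato's inertial
model \cite{g}, a string with less than critical damping overshoots, and presses
on a pinning point harder than it would at rest. The function $\Phi$ used below
is this idea applied to a fluxon. (Undamped strings with a hard point obstacle
are analysed in \cite{s}.) The overshoot alone does not settle the threshold.
The waves created in the collision return from the edges again and again, and a
soft obstacle can amplify their peaks. One must also control the other degrees
of freedom of the field for an infinite time, although the incoming energy far
exceeds the barrier height.

In this Letter we overcome both difficulties and obtain the retrapping current
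from the field equation. The main result consists of
Eqs.~(\ref{res1})--(\ref{res4}). Section~\ref{model} sets up the problem,
Section~\ref{main} contains the proofs, and Section~\ref{disc} compares the
result with the rod theory.

\section{The model}\label{model}

In the usual dimensionless units the Josephson phase obeys
\begin{equation}\label{sg}
\phi_{tt}+\alpha\phi_t-\Delta\phi+[1+\mu\chi(x,y)]\sin\phi=-\gamma,
\qquad \phi_y|_{y=\pm w/2}=0,
\end{equation}
with $x\in\mathbb R$. The impurity profile $\chi\ge0$ is fixed, nonzero,
bounded, compactly supported and even in $y$. The kink $K(x-X)$, where
$K(x)=4\arctan e^x$, sees the potential $\mu V(X)$. We put
\begin{equation}\label{V}
V(X)=2\iint\frac{\chi(x,y)\,dx\,dy}{\cosh^2(x-X)},\qquad
F=\max V',\qquad \gamma_c=\frac{\mu F}{2\pi w}.
\end{equation}
At the static current $\gamma_c$ the total driving force equals the largest
pinning force. We assume that $V'$ is nondecreasing up to a point $X_c$ at which
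$V'=F$. In particular, $V'\ge0$ for $X\le X_c$.

Every $d_x\times d_y$ rectangle has this property. There
$V=4d_y\sinh d_x/(\cosh2X+\cosh d_x)$, and $V''$ vanishes only when
$\cosh2X=c_0$, where
\[
c_0=\frac{\cosh d_x+\sqrt{\cosh^2d_x+8}}2,\qquad
F=\frac{8d_y\sinh d_x\sqrt{c_0^2-1}}{(c_0+\cosh d_x)^2}.
\]

A straight fluxon is launched from a distance $D$ with the nonrelativistic
equilibrium velocity $v=\pi\gamma/(4\alpha)$:
\[
\phi|_{t=0}=K(x+D)-\arcsin\gamma,\qquad \phi_t|_{t=0}=-vK'(x+D).
\]
The nonlinearity is globally Lipschitz, so there is a unique global solution of
finite energy. It is even in $y$, and we extend it with period $w$. The balance
laws below hold for it in the sense of distributions, by mollification.

We consider any sequence of parameters along which $b=\alpha w/2$ has a limit in
$(0,\infty]$, also denoted by $b$, and
\begin{equation}\label{lim}
\mu w\to\infty,\quad \mu^2w\ln(2+\alpha w)\to0,\quad D\to\infty,\quad
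\gamma/\gamma_c\to\sigma\in(0,\infty).
\end{equation}
Thus $\mu\to0$, while the bending of the fluxon, of order $\mu w$, greatly
exceeds its thickness. Fixed $\alpha$ corresponds to $b=\infty$. Positive
constants $C,c$ and all $o(\cdot)$ terms are uniform in time and along the
sequence. Note that $\gamma\le C\mu/w$ and $v\le C\mu$.

The fluxon centre $X(y,t)$ is defined in Section~\ref{line}. The fluxon is
\emph{trapped} if $X(0,t)\le X_c+1$ for all $t$, and \emph{transmitted} if
$\min_yX(y,t)\to+\infty$. The notation
\[
\sigma_1\lesssim\gamma_{thr}/\gamma_c\lesssim\sigma_2
\]
means that, far enough along every sequence (\ref{lim}), the fluxon is trapped
if $\sigma<\sigma_1$ and transmitted if $\sigma>\sigma_2$. When
$\sigma_1=\sigma_2$ we write $\gamma_{thr}\simeq\sigma_1\gamma_c$.

\section{Transmission of a flexible fluxon through an impurity}\label{main}

\subsection{Motion of the fluxon line}\label{line}

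Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dx)$. Integrals
over $y$ without limits cover one period, and a bar denotes the mean over $y$.
The shifted phase $\varphi=\phi+\arcsin\gamma$ satisfies
\begin{equation}\label{sg2}
\varphi_{tt}+\alpha\varphi_t-\Delta\varphi+\sin\varphi=J-\mu\chi\sin\phi,
\end{equation}
where $J=\sin\varphi-\sin\phi-\gamma$ obeys $|J|\le C\gamma|\sin(\varphi/2)|$.

{\bf Momentum balance.}
As long as every section $\varphi(\cdot,y,t)$ is $L^2$-close to a kink, the
implicit function theorem gives a unique decomposition with small $u$,
\[
\varphi=K(x-X(y,t))+u,\qquad \langle u,K'(\cdot-X)\rangle=0 .
\]
For $\partial=\partial_t,\partial_y$ it follows that
$(8-\langle u,K''\rangle)\,\partial X=-\langle\partial\varphi,K'\rangle$, so
$|\partial X|\le C\|\partial\varphi\|$. The operator $-\partial_x^2+\cos K$ has
spectrum $\{0\}\cup[1,\infty)$, with kernel spanned by $K'$. Since
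$\int|u|^3dx\le\|u\|\,\|u\|_{H^1}^2$, the excess energy
\[
W=\int\left(\tfrac12\varphi_x^2+1-\cos\varphi\right)dx-8
\]
lies between $c\|u\|_{H^1}^2$ and $C\|u\|_{H^1}^2$. Furthermore,
\[
P\equiv-\langle\varphi_t,\varphi_x\rangle=8(X_t+R_1),\qquad
S\equiv-\langle\varphi_y,\varphi_x\rangle=8(X_y+R_2),
\]
where both remainders involve the same function $\psi$:
\begin{equation}\label{R}
R_1=\langle\varphi_t,\psi\rangle,\quad R_2=\langle\varphi_y,\psi\rangle,\quad
8\psi=\frac{\langle u,K''\rangle K'}{8-\langle u,K''\rangle}-u_x,\quad
\|\psi\|\le C\sqrt W.
\end{equation}
Multiplying (\ref{sg2}) by $-\varphi_x$ and integrating over $x$ gives the exact
law
\begin{equation}\label{mom}
P_t+\alpha P-S_y=2\pi\gamma-16H,\qquad
H=-\frac\mu{16}\int\chi\,\phi_x\sin\phi\,dx .
\end{equation}

{\bf Energy estimate.}
The density
$\rho=\frac12\|\varphi_t\|^2+\frac12\|\varphi_y\|^2+W+\mu\int\chi(1-\cos\phi)dx$
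satisfies
\begin{equation}\label{loc}
\rho_t-\partial_y\langle\varphi_t,\varphi_y\rangle
=-\alpha\|\varphi_t\|^2+\langle J,\varphi_t\rangle
\le-\frac\alpha2\|\varphi_t\|^2+\frac{C\gamma^2}\alpha .
\end{equation}
Let $\mathcal E=\int\rho\,dy$, $\mathcal K=\int\|\varphi_t\|^2dy$ and
$\tau=\alpha w^2$. The Sobolev inequality in $y$ gives
$\sup_y\|u\|^2\le C\mathcal E$. We work on a time interval on which the
decomposition exists and $\mathcal E$ is below a small constant. There
$\int|H|dy\le C\mu$.

Let $A$ be the mean of $X$ over $[y-\frac12,y+\frac12]$, and let
$\tilde u=\varphi-K(x-A)$. The quantities $A_t^2$, $A_y^2$, $\|\tilde u\|^2$ and
$\int\|\tilde u\|_{H^1}^2dy$ are at most $C\mathcal E$, and
$|A-\bar A|\le C\sqrt{w\mathcal E}$. Hence
\[
\mathcal I=\int[\langle\varphi_t,\tilde u\rangle+(A-\bar A)P]\,dy
\quad\mbox{satisfies}\quad |\mathcal I|\le Cw\sqrt{\mathcal{KE}} .
\]
Equations (\ref{sg2}) and (\ref{mom}) give
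\begin{align*}
\dot{\mathcal I}+\alpha\mathcal I=\int\big[&\|\varphi_t\|^2-\|\varphi_y\|^2
-\langle\sin\varphi-\varphi_{xx},\tilde u\rangle
-\langle A_t\varphi_t-A_y\varphi_y,\tilde u_x\rangle\\
&-\bar A_tP+\langle J-\mu\chi\sin\phi,\tilde u\rangle-16(A-\bar A)H\big]dy .
\end{align*}
Expansion about $K(x-A)$ shows that the third term is
$-2W+O(\int|\tilde u|^3dx)$. This cubic error and the fourth term contribute
$O(\mathcal E^{3/2})$. The fifth term contributes $O(\mathcal K)$, because
$|\bar A_t|\le C\sqrt{\mathcal K/w}$ and $|\int Pdy|\le C\sqrt{w\mathcal K}$.
The last two contribute $O(\mu\sqrt{w\mathcal E})$. Since
$\mu\ll\mu^2w$, Young's inequality yields
\[
\dot{\mathcal I}\le C\alpha^2w^2\mathcal K-\mathcal E+C\mu^2w .
\]
For a small fixed $\epsilon$, the functional
$\mathcal F=\mathcal E+\epsilon\mathcal I/\tau$ is comparable to $\mathcal E$.
By (\ref{loc}),
\[
\dot{\mathcal F}+\alpha\mathcal K/4+c\mathcal F/\tau\le C\mu^2w/\tau .
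\]
Initially $\mathcal E=4wv^2+O(\mu)$. Therefore
\begin{equation}\label{en}
\mathcal E(t)+\alpha\int_t^{t+\tau}\mathcal K\,dt'\le C\mu^2w .
\end{equation}
The right side tends to zero, so by continuity the decomposition and (\ref{en})
hold for all $t\ge0$.

For $t<0$ we set $X=vt-D$ and $H=R_1=R_2=0$, which preserves (\ref{mom}).
Regard $X/(\mu w)$ as a function of $y/w$ and $t/\tau$. By (\ref{en}), its
spatial derivative is bounded in $L^2$ at each time, and its time derivative is
bounded in $L^2$ on each unit square. It is therefore equicontinuous, its
variation across the junction is bounded, and its increments grow at most
linearly in time. All limits below are taken along subsequences, using the
Arzel\`a--Ascoli theorem.

{\bf Reduction to a string.}
Let $h(t)=\int H\,dy$ and $\delta_w(y)=\sum_n\delta(y-nw)$. We can write
$2h\delta_w-2H=\partial_yR_3$, where $|R_3|\le C\mu$ and $R_3$ is supported on an
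interval of fixed length in each period. Then (\ref{mom}) reads
\[
(\partial_t+\alpha)(X_t+R_1)-\partial_y(X_y+R_2+R_3)=\alpha v-2h\delta_w .
\]
To keep the errors from accumulating in time we add $\lambda^2X$ to both sides.
We take $\lambda=\alpha/2$ if $b<\infty$. If $b=\infty$ we take
$\lambda=\Lambda/w$, with any fixed $\Lambda\ge1$. The retarded Green function of
$\partial_t^2+\alpha\partial_t-\partial_y^2+\lambda^2$ is, for $t>|y|$,
\[
\mathcal G=\tfrac12e^{-\alpha t/2}I_0(z),\qquad z=\beta\sqrt{t^2-y^2},\qquad
\beta=\sqrt{\alpha^2/4-\lambda^2},
\]
where $I_n$ are the modified Bessel functions. Define
$Y=\mathcal G*(\alpha v+\lambda^2X-2h\delta_w)$. Then
\[
X-Y=-(\mathcal G_t+\alpha\mathcal G)*R_1+\mathcal G_y*(R_2+R_3).
\]

The jump of $\mathcal G$ on the light cone contributes
\[
-\frac12\sum_\pm\int_0^\infty e^{-\alpha s/2}\,[R_1\pm R_2\pm R_3](y\mp s,t-s)\,ds .
\]
By (\ref{R}), $|R_1\pm R_2|\le C(\frac12\|\varphi_t\pm\varphi_y\|^2+W)$. The
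expression in parentheses is exactly the energy flux through the characteristic
along which we integrate. Integrating (\ref{loc}) over a characteristic triangle
of height at most $w$ bounds the flux through its sides by
$2\sup\mathcal E+Cw^2\gamma^2/\alpha\le C\mu^2w$. Successive segments of duration
$w$ have geometrically decreasing weights, so the light cone contributes
$O(\mu^2w)$.

Inside the cone we have
\[
|\mathcal G_t+\alpha\mathcal G|\le\frac{C\alpha\Theta}{\sqrt{1+\alpha t}},\qquad
|\mathcal G_y|\le\frac{C\alpha\Theta}{1+\alpha t},\qquad
\Theta=e^{-ct/\tau-c\alpha y^2/t}.
\]
This is immediate if $b<\infty$, since then $\beta=0$. If $b=\infty$, it follows
from $I_0(z)\le Ce^z(1+z)^{-1/2}$, $I_1(z)\le Cze^z(1+z)^{-3/2}$ and
\[
\frac\alpha4\le\beta\le\frac\alpha2-\frac1\tau,\qquad
\beta t-z\ge\frac{\beta y^2}{2t},\qquad 1+\beta t\le(1+z)(1+\beta t-z).
\]
Also $\sum_n\Theta(y+nw,t)\le Ce^{-ct/2\tau}$, while
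$\int|R_2+R_3|dy\le C\mu^2w$ and $\int|R_1|dy\le C\sqrt{\mathcal{EK}}$. We
integrate over time, using the Cauchy--Schwarz inequality and (\ref{en}) for the
$R_1$ term. This gives
\begin{equation}\label{XY}
\sup_{y,t}|X-Y|\le C\mu^2w\ln(2+\alpha w)\to0 .
\end{equation}

Put $\xi(t)=Y(0,t)$. On the support of $\chi$, the difference $\phi-K(x-\xi)$
and its $x$-derivative tend to zero in $L^2$, by (\ref{en}) and (\ref{XY}).
Moreover $\lambda^2\le Cw^{-2}\ll\alpha v$. Thus, uniformly for all times,
\begin{equation}\label{string}
Y_{tt}+\alpha Y_t-Y_{yy}=\alpha v[1+o(1)]-2h\delta_w,\qquad
h=\frac\mu{16}[V'(\xi)+o(1)] .
\end{equation}

{\bf Equation for the contact point.}
The Laplace transform of $\mathcal G$ is $e^{-\kappa|y|}/(2\kappa)$, where
$\kappa^2=s^2+\alpha s+\lambda^2$. The functions $s+\alpha/2-\kappa$ and
$e^{-\kappa y}$ are the transforms of the nonnegative kernels
\[
N=e^{-\alpha t/2}\frac{\beta I_1(\beta t)}t,\qquad
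\Pi_y=e^{-\alpha t/2}\Big[\delta(t-y)+\beta^2y\frac{I_1(z)}z\,1_{t>y}\Big],
\]
whose integrals are $\alpha/2-\lambda$ and $e^{-\lambda y}$. We transform the
deviation of $Y(0,t)$ from free motion, multiply by $\kappa$ and invert. With $*$
now denoting convolution in time, the result is
\begin{multline}\label{contact}
\dot\xi+\lambda\xi+\int_0^\infty N(s)[\xi(t)-\xi(t-s)]\,ds+h\\
=\frac{\alpha v}\lambda+\lambda^2\int_0^\infty\Pi_y*X(y,\cdot)\,dy
-2\sum_{n\ge1}\Pi_{nw}*h .
\end{multline}
The last sum describes the echoes from the edges. The function $\xi$ is
piecewise $C^1$, and at jumps we always use left limits.

{\bf Drift.}
Let $h_s=\alpha wv/2$, so that $16h_s/(\mu F)\to\sigma$. The mean of
(\ref{string}) is $\bar Y_{tt}+\alpha\bar Y_t=\alpha v[1-h/h_s+o(1)]$, whence
$|\bar Y_t|\le Cv$. Recall that $|\xi-\bar Y|\le C\mu w$. If $h\le(1-2c)h_s$ on
$[t_1,t_2]$, integration gives
\begin{equation}\label{drift}
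\xi(t_2)-\xi(t_1)\ge cv(t_2-t_1)-C\mu w .
\end{equation}
By (\ref{string}) the hypothesis always holds if $\sigma>1$. For any $\sigma$ it
holds while $|\xi|$ exceeds a fixed multiple of $\mu w$. Consequently:
\begin{itemize}
\item[(D1)] if $\sigma>1$, the fluxon is transmitted;
\item[(D2)] there is a constant $C_0$ such that the fluxon is transmitted if
$\xi$ ever reaches $C_0\mu w$.
\end{itemize}

\subsection{Force exerted by a clamped string}

Consider a string that moves with unit velocity and is clamped at integer $y$
from $t=0$ onwards:
\begin{equation}\label{clamp}
U_{tt}+2bU_t-U_{yy}=2b,\qquad U|_{y=0,1}=0,\qquad U|_{t=0}=0,\quad U_t|_{t=0}=1 .
\end{equation}
Define
\[
\Phi(t)=U_y(0+,t),\qquad M(b)=\sup_{t>0}\Phi(t).
\]
Separation of variables gives, with $k=\pi,3\pi,5\pi,\dots$ and
$\omega=\sqrt{k^2-b^2}$,
\begin{equation}\label{Phi}
\Phi=b+4e^{-bt}\sum_ka_k,\qquad
a_k=\Big(1-\frac{2b^2}{k^2}\Big)\frac{\sin\omega t}\omega-\frac{2b}{k^2}\cos\omega t .
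\end{equation}
The Laplace transform of $\Phi$ is $s^{-2}\kappa\tanh(\kappa/2)$, now with
$\kappa^2=s^2+2bs$. Before the first echo the hyperbolic tangent can be replaced
by $1$, so
\begin{equation}\label{bessel}
\Phi(t)=e^{-bt}[(1+2bt)I_0(bt)+2btI_1(bt)],\qquad 0<t\le1 .
\end{equation}
As a function of $z=bt$, this expression starts from $1$ and has derivatives
$e^{-z}(I_0+I_1)>0$ and $-e^{-z}I_1/z<0$. In particular $\Phi(1)-b$ is concave
in $b$. The power series of $I_0$ and $I_1$ give
\begin{equation}\label{val}
\Phi(1)-b>0.725,\ 0.403,\ 0.153\quad\mbox{at}\quad b=5/4,\ 2,\ 5/2 .
\end{equation}

For later times we compare (\ref{Phi}) with the square wave
$4\sum_kk^{-1}\sin kt=\operatorname{sgn}\sin\pi t$. If $k>b$, then
\[
a_k-\frac{\sin kt}k=\Big(\frac{k-\omega}k-\frac{2b^2}{k^2}\Big)
\frac{\sin\omega t}\omega+\frac{\sin\omega t-\sin kt}k-\frac{2b}{k^2}\cos\omega t .
\]
Since $0\le k-\omega\le b^2/k$, this gives
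\begin{equation}\label{mode}
|a_k-k^{-1}\sin kt|\le2b(1+bt)/k^2 .
\end{equation}
If $k\le b$, then $a_k\le-2b/k^2\le k^{-1}\sin kt$ and $e^{-bt}a_k\to0$. Hence
$\Phi\to b$ as $t\to\infty$. Using $8\sum_{k\ge3\pi}k^{-2}<0.19$, we also get
\begin{equation}\label{up}
e^{bt}(\Phi-b)\le4a_\pi+r(t)+0.19\,b(1+bt),
\end{equation}
where $r=\operatorname{sgn}\sin\pi t-\frac4\pi\sin\pi t\in[-1,1]$. For $b<\pi$ we
have $a_\pi=-\omega^{-1}\sin(\omega t+2\vartheta)$, with
$\vartheta=\arcsin(\omega/\pi)\le\omega/2$. Because $-\sin z\le0.2173z$ for
$z\ge0$, it follows for every $b$ that
\begin{equation}\label{api}
4a_\pi\le0.87(t+1).
\end{equation}

{\bf Positivity.}
We claim that
\begin{equation}\label{pos}
\inf_{t>0}\Phi>0\qquad\mbox{for } b\ge5/4 .
\end{equation}
Only $t>1$ needs attention. If $b<\pi$, then (\ref{mode}) gives
$|\Phi-b|\le e^{-b}(1+b+b^2)\le3/e<5/4$. If $b\ge\pi$, write
$\Phi=4\sum\Phi_k$ with $\Phi_k=2b/k^2+e^{-bt}a_k$. For $k\le b$ and
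$\nu=\sqrt{b^2-k^2}$ we have $\Phi_k(0)=0$ and
\[
\dot\Phi_k=e^{-bt}(\cosh\nu t+b\nu^{-1}\sinh\nu t)\ge e^{-kt}.
\]
These terms are therefore positive, and $4\Phi_\pi>1.2$. For $k>b$,
(\ref{mode}) gives $\Phi_k\ge e^{-bt}k^{-1}\sin kt$. The tails of the
square-wave series are bounded by $3$, so $\Phi>1.2-3e^{-\pi}>0$.

{\bf The maximum.}
For $b\ge\pi$ and $\nu=\sqrt{b^2-\pi^2}$, we have
$4a_\pi\le-0.81b\cosh\nu t-0.4b^2t$. Thus (\ref{up}) gives
\begin{equation}\label{over}
e^{bt}(\Phi-b)\le1-0.62\,b\cosh\nu t<0,
\end{equation}
and $M=b$. For $b<\pi$ the transform of $b-\Phi$ is meromorphic and has poles,
none of them real. The transform of a nonnegative function is singular at its
abscissa of convergence, if that is finite \cite{w}. Hence $b-\Phi$ takes
negative values, and $M>b$.

For $5/4\le b\le2$ the maximum can be located. Put $t=1+s$ with $s>0$, so that
$r\le4s-1$. By (\ref{up}) and (\ref{api}),
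\[
e^{bt}(\Phi-b)\le1.88+4.14\,bs\le2.5\,e^{bs}.
\]
Thus $\Phi-b\le2.5e^{-b}$ for $t>1$. This convex function of $b$ is below the
concave function $\Phi(1)-b$ at both endpoints, by (\ref{val}), and so on the
whole interval. Therefore $M=\Phi(1)$ there.

{\bf Margin at the echo times.}
Finally, for all integers $n\ge2$,
\begin{equation}\label{margin}
\Phi(n)+2\cdot3^{n-1}e^{-bn}\le
\begin{cases}M,&5/4\le b\le5/2\ \mbox{ or }\ b\ge10/3,\\
1.03\,M,&5/2<b<10/3.\end{cases}
\end{equation}
For $b\ge10/3$ this follows from (\ref{over}), since $\nu>\ln3$ and
$0.62b\cosh\nu n>3^n$. Otherwise (\ref{up}) and (\ref{api}) bound the left side
by $b+Q_ne^{-bn}$, where
\[
Q_n=0.87(n+1)-(-1)^n+0.19\,b(1+bn)+2\cdot3^{n-1}.
\]
Since $Q_{n+1}\le3Q_n$ and $3e^{-b}<1$, it suffices to take $n=2$. The function
$Q_2e^{-2b}=[7.61+0.19b(1+2b)]e^{-2b}$ is convex and decreasing. It is less than
$0.70$ at $b=5/4$ and less than $0.071$ at $b=5/2$. Together with (\ref{val}),
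concavity and $M\ge b$, this proves (\ref{margin}).

\subsection{Calculation of the retrapping current}

To prove trapping we suppose that it fails along a subsequence, labelled by $j$.
By (\ref{XY}) there is then a first time $T_j$ at which $\xi=X_c$. By
(\ref{string}),
\begin{equation}\label{exit}
\dot\xi(T_j)\ge0,\qquad h(T_j)=\mu F/16+o(\mu),\qquad
h\ge-o(\mu)\ \mbox{ for }t\le T_j .
\end{equation}

{\bf Overdamped line, $b=\infty$.}
We first show that $X\le h_s|y|+o(\mu w)$ for $t\le T_j$. Otherwise, rescale
$X/(h_sw)$ in the variables $y/w$ and $(t-t_j)/\tau$ about times $t_j\le T_j$ at
which this bound is violated. By (\ref{string}), a limit solves $U_t-U_{yy}=2$
for $0<y<1$, $t\le0$. It is bounded above and is nonpositive at $y=0,1$. The
maximum principle, applied from arbitrarily early times, gives $U\le y(1-y)$.
This contradicts the violation.

Now evaluate (\ref{contact}) at $T_j$. The integral on the left is nonnegative,
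$\lambda\xi=o(\mu)$, and the echo term is at most $o(\mu)$. Hence
\[
\frac{\mu F}{16}\le\frac{\alpha v}\lambda
+\lambda^2\int_0^\infty e^{-\lambda y}h_sy\,dy+o(\mu)
=h_s\Big(1+\frac2\Lambda\Big)+o(\mu).
\]
For $\sigma<1$ this is false if $\Lambda$ was chosen large. With (D1) we obtain
\begin{equation}\label{res1}
\boxed{\ \gamma_{thr}\simeq\frac{\mu F}{2\pi w},\qquad \alpha w\to\infty .\ }
\end{equation}

{\bf Limiting motion for finite $b$.}
We now measure $y,t$ in units of $w$, displacements in units of $vw$, and $h$ in
units of $v$. The largest pinning force $\mu F/16$ then tends to $m=b/\sigma$.
Equation (\ref{contact}) becomes
\begin{gather}
\dot\xi=p-h,\qquad p(t)=q(t)-2\sum_{n\ge1}e^{-bn}h(t-n),\label{p}\\
q(t)=2-b\xi(t)+b^2\int_0^\infty e^{-by}X(y,t-y)\,dy .\label{q}
\end{gather}
By (\ref{drift}), $\xi$ reaches $-1$ and afterwards stays above $-C$. We shift
time so that the first arrival at $-1$ occurs at $t=-1$.

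Along a subsequence $X\to U$ locally uniformly, $q$ converges locally uniformly,
and $h\to g$ weakly-$*$ in $L^\infty$. With $\zeta=U(0,\cdot)$, Eq.~(\ref{string})
gives
\begin{equation}\label{U}
U_{tt}+2bU_t-U_{yy}=2b-2g\delta_1,\qquad g\le m,\qquad
g=0\ \mbox{ where }\zeta\ne0 .
\end{equation}
Equation (\ref{p}) passes to the limit as $\dot\zeta=p_U-g$, so $\zeta$ is
locally Lipschitz. Almost everywhere on $\{\zeta=0\}$ we have $\dot\zeta=0$.
Hence
\begin{equation}\label{zeta}
\dot\zeta=p_U1_{\zeta\ne0},\qquad g\dot\zeta=0 .
\end{equation}
For $t<-1$ the string is free and has bounded energy. Every nonconstant mode of
$U-t$ would grow exponentially as $t\to-\infty$. So $U=t$ there, and this
persists until $t=0$.

Let $[0,t_*]$, with $t_*\le\infty$, be the longest interval on which $\zeta=0$.
On it $U$ is the clamped solution (\ref{clamp}), and $g=\Phi$. The clamped
solution itself obeys (\ref{p}) and (\ref{q}), with $p=h=\Phi$ for $t>0$. The
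echo terms involve only earlier times and $q$ is continuous, so
$p_U-\Phi\to0$ as $t\downarrow t_*$.

Suppose that $t_*<\infty$ and $\Phi\ge c$ near $t_*$. Then (\ref{zeta}) shows
that $\zeta$ is nondecreasing, and hence positive, just after $t_*$. While it
remains positive, $g=0$. Subtracting the clamped solution gives
\begin{equation}\label{release}
\zeta(t)=\int_{t_*}^tG(t-s)\Phi(s)\,ds,\qquad
G(t)=e^{-bt}\sum_{|n|<t}I_0\big(b\sqrt{t^2-n^2}\big)>0 .
\end{equation}

{\bf Transmission.}
Let $b\ge5/4$ and $m<M$. Since $g\le m$, the time $t_*$ is finite. By
(\ref{pos}) and (\ref{release}), $\zeta$ never returns to zero. The string is
then free, so $\zeta\to\infty$, and (D2) shows that the fluxon is transmitted.
If $m<1$, then $t_*=0$ for every $b$, and $U=t$ for all times. The fluxon is
again transmitted.

{\bf Late times before an exit.}
We return to (\ref{exit}) and assume that $T_j\to T\in[0,\infty]$. Then
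\begin{equation}\label{exit2}
m\le\liminf p(T_j),\qquad \zeta\le0\ \mbox{ for }t\le T .
\end{equation}
Let $U_s=by(1-y)$ on $[0,1]$ be the static profile, and let $Z=U-U_s$. Put
\[
E=\frac12\int_0^1(Z_t^2+Z_y^2)\,dy-2b\zeta,\qquad B=\int_0^1(ZZ_t+bZ^2)\,dy .
\]
While $\zeta\le0$ we have $E\ge0$. Since $g\zeta=g\dot\zeta=0$,
\begin{equation}\label{E}
\dot E=-2b\int_0^1Z_t^2dy,\qquad
\dot B=\int_0^1(Z_t^2-Z_y^2)\,dy+2b\zeta\le-\frac{\dot E}b-E .
\end{equation}

Take any times $t_j\le T_j$ with $t_j\to\infty$. A limit of $X(y,t_j+t)$
satisfies (\ref{U}), (\ref{zeta}) and $-C\le\zeta\le0$ for all $t\le0$, with
bounded $E$ and $B$. By (\ref{E}), $E$ is nonincreasing and integrable over
$(-\infty,0]$. Hence $E=0$. Every such late-time limit is therefore $U_s$, with
$g=b$.

{\bf Weak damping, $0<b<5/4$.}
Here we use the sign of the echoes: by (\ref{exit}), $p\le q+o(1)$ up to $T_j$.
For $0\le t\le T$ we have $E\le E(0)=\frac12(1+b^2/3)$. Symmetry about $y=1/2$
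and the Cauchy--Schwarz inequality give $Z\le\zeta+\sqrt{E/2}$. Thus
\[
U\le\frac b4+\frac12\sqrt{1+\frac{b^2}3}<1 ,
\]
and also $U_s<1$. By (\ref{q}) and (\ref{exit2}), an exit at finite or infinite
$T$ requires $m\le2+b$. Transmission holds for $m<1$ and for $\sigma>1$.
Therefore
\begin{equation}\label{res2}
\boxed{\ \frac{\alpha w}{4+\alpha w}\lesssim\frac{\gamma_{thr}}{\gamma_c}
\lesssim\min\Big\{\frac{\alpha w}2,1\Big\},\qquad 0<\alpha w<\frac52 .\ }
\end{equation}

{\bf Intermediate damping, $5/4\le b<\infty$.}
By (\ref{pos}) and (\ref{release}), $t_*\ge T$. So $U$ is the clamped solution up
to $T$. Weak convergence of $h$ still allows short peaks in $p$, and these could
push the fluxon over the barrier. We now bound them.

Set $\Phi=1$ for $t\le0$ and $\Phi(\infty)=b$. For $t\le T$, including
$t=\infty$ if $T=\infty$, define
\[
\eta(t)=\sup\Big\{\limsup_j|p(t_j)-\Phi(t)|:\ t_j\to t,\ t_j\le T_j\Big\}<\infty .
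\]
For $t<1$ all echo terms tend to zero, so $\eta(t)=0$.

We claim that for $t>0$ every limit point $\ell$ of $h(t_j)$ lies within
$\eta(t)$ of $\Phi(t)$, and that $0\le\ell\le1$ for $t=0$. Suppose that
$\ell>\Phi(t)+\eta(t)$. Then there are $\epsilon,\delta>0$ such that
$p<\ell-2\epsilon$ on $[t_j-\delta,t_j]$ for large $j$. Since $V'$ is
nondecreasing below $X_c$, we have $\dot\xi\le-\epsilon$ at every instant of this
interval at which $\xi\ge\xi(t_j)$. Following the motion backwards gives
\[
\xi(t_j-\delta)\ge\xi(t_j)+\epsilon\delta .
\]
This is impossible, because $\xi(t_j)\to0$ and $\xi\le o(1)$. In the same way,
$\ell<\Phi(t)-\eta(t)$ gives $\xi(t_j-\delta)\le\xi(t_j)-\epsilon\delta$. For
$0<\delta<t$ this is impossible, because both values of $\xi$ tend to zero. For
$t=0$ the bound $\ell\ge0$ comes from (\ref{exit}). The claim is proved.

By (\ref{p}), $p(t)-q(t)=e^{-b}[p-q-2h](t-1)$. The clamped and static solutions
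obey the same relation, and $q$ converges to its value for these solutions at
finite and infinite times, respectively. Subtraction gives
\begin{multline*}
p(t_j)-\Phi(t)=e^{-b}[p(t_j-1)-\Phi(t-1)]\\
-2e^{-b}[h(t_j-1)-\Phi(t-1)1_{t>1}]+o(1).
\end{multline*}
At $t=1$ the limit points of $p(t_j)$ therefore lie in
$[\Phi(1)-2e^{-b},\Phi(1)]$. For $t>1$ we get $\eta(t)\le3e^{-b}\eta(t-1)$. It
follows that $\eta$ vanishes at noninteger times and that
$\eta(n)\le2\cdot3^{n-1}e^{-bn}$. Since $3e^{-b}<1$, also $\eta(\infty)=0$.

By (\ref{exit2}), an exit thus requires
\[
m\le\max\Big\{M,\ \sup_{n\ge2}\big[\Phi(n)+2\cdot3^{n-1}e^{-bn}\big]\Big\}.
\]
We combine this with (\ref{margin}) and with transmission for $m<M$. Since
$m=b/\sigma$, the retrapping current in the original units is
\begin{equation}\label{res3}
\boxed{\ \gamma_{thr}\simeq\frac{b}{M(b)}\gamma_c
=\frac{\alpha\mu F}{4\pi M(\alpha w/2)},\qquad
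\frac52\le\alpha w\le5\ \mbox{ or }\ \alpha w\ge\frac{20}3,\ }
\end{equation}
and in the remaining interval
\begin{equation}\label{res4}
\boxed{\ \frac{0.97\,b}{M(b)}\lesssim\frac{\gamma_{thr}}{\gamma_c}
\lesssim\frac b{M(b)},\qquad 5<\alpha w<\frac{20}3 .\ }
\end{equation}
Here $M$ is the supremum of the explicit function (\ref{Phi}). For
$\alpha w\ge20/3$, Eq.~(\ref{res3}) is simply $\gamma_{thr}\simeq\gamma_c$. For
$5/2\le\alpha w\le4$ it has the closed form
\[
\gamma_{thr}\simeq\frac{\alpha\mu F}{4\pi}\,
\frac{e^{\alpha w/2}}{(1+\alpha w)I_0(\alpha w/2)+\alpha w\,I_1(\alpha w/2)} .
\]

{\bf Impurity of arbitrary strength.}
The standard momentum balance also gives an upper bound that needs no small
parameter. Take the annular junction of \cite{sz}, with
$\phi(x+L,y,t)=\phi(x,y,t)+2\pi$ and a rectangular impurity. The total momentum
$\mathcal P=-\iint\phi_t\phi_x$ satisfies
\[
\dot{\mathcal P}+\alpha\mathcal P=2\pi\gamma w+\mu\iint\chi\,\partial_x(1-\cos\phi)
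\ge2\pi\gamma w-2\mu d_y .
\]
If the right side is positive, then $\liminf_{t\to\infty}\mathcal P>0$. For a
pinned fluxon $\iint\phi$ stays bounded. The sum of the field energy and
$\gamma\iint\phi$ decreases at the rate $\alpha\iint\phi_t^2$. Hence
$\iint\phi_x^2$ would be bounded and $\iint\phi_t^2$ integrable in time. Then
$\mathcal P^2$ would be integrable, a contradiction. So for all $\alpha,\mu>0$
and $w\ge d_y$,
\begin{equation}\label{exact}
\gamma_{thr}\le\frac{\mu d_y}{\pi w}.
\end{equation}

\section{Discussion and conclusion}\label{disc}

The rod theory \cite{sz} equates the kinetic energy $4wv^2$ with the barrier
height, which gives $\gamma_{rod}=(2\alpha/\pi)\sqrt{\mu\max V/w}$. By
(\ref{res1})--(\ref{res4}), the ratio $\gamma_{thr}/\gamma_{rod}$ is of order
$\sqrt{\mu w}/(1+\alpha w)$. For a flexible fluxon the rod formula is therefore
too small by an unbounded factor at fixed $\alpha w$, and too large by an
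unbounded factor at fixed $\alpha$. The threshold is set by the steepest slope
of the barrier, not by its height.

The difference is visible at moderate parameters. For $\alpha=0.1$, $\mu=0.5$,
$d_x=5$, $d_y=1$ and $w=10$, the corrected rectangle formula of \cite{sz} gives
$0.022$, whereas (\ref{exact}) requires $\gamma_{thr}<0.016$.

For small $\alpha w$, Eq.~(\ref{res2}) confines $\gamma_{thr}$ approximately
between $\alpha\mu F/(8\pi)$ and $\alpha\mu F/(4\pi)$, independently of the width.
Distant parts of the fluxon cannot deliver their kinetic energy to the impurity
at once. They act through the line tension, which transmits a force of about
$16v$. As $\alpha w$ grows, this plateau crosses over to the $1/w$ law. The
retrapping current is strictly below $\gamma_c$ for $5/2\le\alpha w<2\pi$, and
coincides with it at leading order for $\alpha w\ge20/3$. The gap between the
two currents thus closes between $\alpha w=6.28$ and $6.67$.

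The lateral position of the impurity, to which a rod is insensitive, now
matters. By reflection, an impurity at the edge is equivalent to a central one
with $w$ and $F$ both doubled. At $\alpha w=4$ the threshold is $0.83\gamma_c$
for a central impurity and $\gamma_c$ for the same impurity at the edge.

Apart from (\ref{exact}), the results are asymptotic, and we have not compared
them with simulations. In the ranges (\ref{res2}) and (\ref{res4}) we have proved
only two-sided bounds. The exact constant there may depend on the shape of the
impurity through the echo peaks. The crossover $\mu w\sim1$ and the sharp
threshold for $\mu^2w\gtrsim1$ remain open.

\begin{thebibliography}{99}
\bibitem{ms} D.W. McLaughlin, A.C. Scott, Phys. Rev. A 18 (1978) 1652.
\bibitem{kmn} Yu.S. Kivshar, B.A. Malomed, A.A. Nepomnyashchy,
Zh. Eksp. Teor. Fiz. 94 (1988) 356.
\bibitem{sz} I.O. Starodub, Y. Zolotaryuk, Scattering of quasi-one-dimensional
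solitons on impurities in large Josephson junctions, arXiv:1206.3995.
\bibitem{sz14} I.O. Starodub, Y. Zolotaryuk, Radiation emission due to fluxon
scattering on inhomogeneity in large two-dimensional Josephson junction,
arXiv:1407.1985.
\bibitem{sz19} I.O. Starodub, Y. Zolotaryuk, Fluxon interaction with the
finite-size dipole impurity, arXiv:1903.00671.
\bibitem{m91} B.A. Malomed, Physica D 52 (1991) 157.
\bibitem{gdk} J. Gatlik, T. Dobrowolski, P.G. Kevrekidis, An effective
description of the impact of inhomogeneities on the movement of the kink front
in 2+1 dimensions, arXiv:2310.17926.
\bibitem{j} R.L. Jerrard, Anal. PDE 4 (2011) 285.
\bibitem{g} A.V. Granato, Phys. Rev. Lett. 27 (1971) 660; Phys. Rev. B 4 (1971)
2196.
\bibitem{s} M. Schatzman, J. Differential Equations 36 (1980) 295.
\bibitem{w} D.V. Widder, The Laplace Transform, Princeton University Press,
1941, Ch.~II, \S5.
\end{thebibliography}
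\end{document}
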